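# A short count of genus-2 plane curves with fixed complex structure

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The classical problem of counting plane curves through general points has two versions, according to whether the complex structure of the curve is free or prescribed. This paper concerns the second. In genus 0 the two agree, and the number $N_d$ of rational curves of degree $d$ through $3d-1$ general points of $\mathbb P^2$ is given by the recursion of [K-M, R-T]. In genus 1, with a general $j$-invariant, the answer is $\binom{d-1}{2}N_d$ [Pa1, Ion].

Now fix a general curve of genus 2. Let $N_{2,d}$ be the number of irreducible nodal plane curves of degree $d$ that have it as their normalization and pass through $3d-2$ general points. We give a short proof that, for every $d\ge 4$,

$$
N_{2,d}=\frac{3(d-1)(d-3)(d+4)}{d}N_d+\frac12\sum_{d_1+d_2=d}\Big(d_1^2d_2^2-\frac{36d_1d_2}{d}+20\Big)\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}. \tag{1.1}
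$$

This is Zinger's correction of the main theorem of Katz, Qin and Ruan [K-Q-R], which asserts that $N_{2,d}$ equals

$$
\frac{(d-1)(d-2)(d-3)}{2d}N_d+\sum_{d_1+d_2=d}\frac{d_1d_2(d_1d_2d-6d+18)-4d}{12d}\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}. \tag{1.2}
$$

**That assertion is false as printed.** For $d=4$, (1.2) is $1104$, whereas $N_{2,4}=14400$. As Zinger found [Zi1, Zi2], a factor of 6 and a contribution from tacnodal curves are missing. We therefore prove the corrected theorem, and we also recover the exact value of (1.2). Formula (1.1) is the sum of Propositions 3.1 and 3.2 of [Zi2], where it is then rewritten by means of the recursion for $N_d$.

We know of two earlier proofs. The one in [Zi1] compares $N_{2,d}$ with a symplectic invariant, and rests on gluing analysis and obstruction bundles. The one in [K-Q-R], completed in [Zi2], follows the degeneration method of [Pa1]. It specializes the genus-2 curve to two lines meeting in three points, examines twenty types of stable maps, and needs the numbers of rational curves with a triple point and with a tacnode. A recursive approach through cross-ratios is described in [Ran, §3].

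We also degenerate, but we make two changes. First, our limit $C_0$ consists of two one-nodal rational curves joined at a point, and this removes the triple points from the count. Second, we normalize the total space of each degenerating family of plane curves instead of classifying stable maps. Only three kinds of limit then occur, and their multiplicities can be read off from the automorphisms of $C_0$ and the positions of six points on a line. The outcome is

$$
N_{2,d}=4R_d+d(d-3)K_d+4T_d. \tag{1.3}
$$

Here $K_d$ and $T_d$ are the numbers of cuspidal and tacnodal rational curves of degree $d$ through the $3d-2$ points. The number $R_d$ counts unions of two rational curves through the points, together with a common point of the two components and a node on each. No higher-genus Gromov–Witten theory is used, and no result of [K-Q-R], [Zi1] or [Zi2].

We have not seen (1.3) elsewhere, but several ingredients are known. The relevance of tacnodal curves and of their deformation spaces is shown in [Zi2], which credits de Jong for the latter idea. The numbers $K_d$ and $T_d$ go back to [D-H2, Pa2, Vak], and we rederive them. Our argument with six points is a special case of the description of limits of $PGL_2$-orbits in [Kap] and [D-P, §6]. Cuspidal curves also appear in an analogous tropical degeneration in genus 1 [C-D-M].

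Section 2 contains the proof of (1.1). It uses two lemmas about rational curves, a versality statement and the formulas for $K_d$ and $T_d$, which are proved in Section 3.

## 2. Proof of (1.1)

We work over $\mathbb C$. Fix $d\ge4$ and a general set $P$ of $n=3d-2$ points of $\mathbb P^2$. Put $\delta_e=\binom{e-1}{2}$ and $\delta=\delta_d$. The curves of degree $d$ through $P$ form a projective space $\Lambda$ of dimension $\delta+1$.

A *cusp*, *tacnode* or *triple point* is a singularity with local equation $y^2=x^3$, $y^2=x^4$ or $xy(x+y)=0$. An irreducible rational curve is *cuspidal*, *tacnodal* or *triple-pointed* if it has exactly one such point and its other singularities are nodes.

We use semistable reduction, admissible covers and deformations of stable curves as in [H-M], and the following two standard facts.

**(A)** The irreducible plane curves of degree $e$ and geometric genus $g\le\delta_e$ form a family of pure dimension $3e+g-1$, in which the nodal curves are dense [Zar].

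**(B)** In an irreducible $(3d-2)$-dimensional family of irreducible rational plane curves of degree $d$, the general member is nodal, cuspidal, tacnodal or triple-pointed ([D-H1, Theorem 1.4]; see also [D-H2, §1]).

**Lemma 2.1.** *Suppose that all components of $Y\in\Lambda$ are rational. Then $Y$ is reduced, and one of the following holds:*

- *$Y$ is irreducible, and is nodal, cuspidal, tacnodal or triple-pointed;*
- *$Y=Y_1\cup Y_2$ is nodal, where $Y_i$ is irreducible of degree $d_i$ and contains $3d_i-1$ points of $P$.*

*Apart from the irreducible nodal ones, these curves are finite in number and smooth at the points of $P$.*

*Proof.* By (A), a rational curve of degree $e$ contains at most $3e-1$ points of $P$. Hence $Y$ is reduced and has at most two components, and if there are two, then $P$ is divided as stated.

The remaining curves not on the list move in families of dimension less than $n$. This follows from (B) for irreducible curves, and from (A) and transversality of a general translate for reducible ones. So none of them contains $P$.

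The listed curves other than the irreducible nodal ones move in families of dimension at most $n$, which gives finiteness. For these, the pairs $(Y,P)$ with a point of $P$ singular on $Y$ form a family of dimension less than $2n$, so they do not occur for general $P$. ∎

Next we choose the degeneration. Let $W\subset\Lambda$ be the set of irreducible nodal curves with exactly $\delta-2$ nodes. By (A), $\dim W\le3$. So every curve in some dense open set $U\subset\mathfrak M_2$ is the normalization of exactly $N_{2,d}$ members of $W$, and has automorphism group of order 2.

Let $C_t$ be the double cover of $\mathbb P^1$ branched at

$$
r_0=\infty,\quad r_1=1,\quad r_2=\alpha t,\quad r_3=\beta t^2,\quad r_4=\gamma t^3,\quad r_5=0. \tag{2.2}
$$

Choose $\alpha,\beta,\gamma$ so that $C_1\in U$. Then $C_t\in U$ for all small $t\ne0$.

As $t\to0$, the six-pointed line degenerates to a chain of four lines, with coordinates $x/r_1,\dots,x/r_4$, carrying $2,1,1,2$ of the points. The admissible double cover of this chain is a chain of four rational curves, in which consecutive members meet in $2,1,2$ points. Contracting the two ends shows that the stable limit $C_0$ of $C_t$ consists of two one-nodal rational curves joined at a point. Each component has one nontrivial automorphism fixing that point, and the components can be exchanged. Thus $|\mathrm{Aut}(C_0)|=8$.

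The members of $W$ with normalization $C_t$ depend algebraically on $t$. After a substitution $t=s^m$, they are therefore given by $N_{2,d}$ distinct holomorphic arcs $s\mapsto Y_s$ in $\Lambda$, defined also at $s=0$. We call these arcs the *solutions*. We are free to replace $m$ by a multiple.

To describe their limits, define a *model* to be a partial normalization $X\to Y$ of a curve in Lemma 2.1, of one of the following types:

- **(i)** $Y=Y_1\cup Y_2$, and $X$ retains one point of $Y_1\cap Y_2$, one node of $Y_1$ and one node of $Y_2$, so that $X\cong C_0$;
- **(ii)** $Y$ is cuspidal, and $X$ retains the cusp and one node;
- **(iii)** $Y$ is tacnodal, and $X$ retains the tacnode.

All other singular points of $Y$ are normalized. In each case these are exactly $\delta-2$ nodes. Let $\Lambda_X\subset\Lambda$ be the germ at $Y$ of the locus along which those nodes persist.

**Lemma 2.3.** *Each solution is an arc in $\Lambda_X$ for exactly one model $X$.*

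*Proof.* Let $\mathcal Y$ be the total space of the family $Y_s$, and put $Y=Y_0$. By semistable reduction, after enlarging $m$ there is a smooth surface $\mathcal Z$ with a proper map to $\mathcal Y$ that normalizes $Y_s$ for $s\neq0$, and whose central fibre $Z$ is reduced and nodal with smooth components.

The stable model of $Z$ is $C_0$. Hence all components of $Z$ are rational, and the dual graph of $Z$ has exactly two cycles, which are disjoint. Since $Z$ maps onto $Y$, Lemma 2.1 applies to $Y$.

Let $\mathcal X$ be the normalization of $\mathcal Y$, with central fibre $X$. As a Cartier divisor on a normal surface, $X$ has no embedded points. Moreover, $\mathcal X\to\mathcal Y$ is an isomorphism near the smooth points of $Y$. So $X$ is reduced and is a partial normalization of $Y$. Being a flat limit of the curves $C_t$, it is connected of arithmetic genus 2.

Suppose that $X$ is nodal. Then its stable model is $C_0$. Since $X$ has at most two components, $X\cong C_0$, and $X$ is of type (i).

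Suppose that $X$ is not nodal. Then $Y$ is cuspidal, tacnodal or triple-pointed. A proper partial normalization of a cusp or tacnode is smooth or a node. In the first two cases, therefore, $X$ retains the cusp or tacnode, and $p_a(X)=2$ forces type (ii) or (iii).

In the third case the branches of $Y$ are smooth and pairwise transverse, so a non-nodal point $q\in X$ has three branches. The map $\mathcal Z\to\mathcal Y$ factors through $\mathcal X$, and the fibre of $\mathcal Z\to\mathcal X$ over $q$ is connected by Zariski's main theorem. This fibre meets the component of $Z$ dominating $X$ in three points. Two different cycles of the dual graph then pass through that component, a contradiction.

Thus $X$ is a model. Near a node of $Y$, the surface $\mathcal Y$ has an equation $xy=\varphi(s)$, which is normal unless $\varphi\equiv0$. So every node that is normalized in $X$ persists, and the arc lies in $\Lambda_X$. It lies in no other such germ, because $Y_s$ has only $\delta-2$ nodes for $s\ne0$. ∎

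*Proof of* (1.1). Fix a model $X$. By Lemma 3.1, $\Lambda_X$ is smooth of dimension 3, and it is the product of the miniversal deformation spaces of the singular points retained by $X$. Normalizing along the persistent nodes gives a flat deformation $X_w$ of $X$, for $w\in\Lambda_X$. The curve $w$ belongs to $W$ exactly when $X_w$ is smooth. So the solutions in $\Lambda_X$ are the arcs $w(s)$ through the origin with $X_{w(s)}\cong C_t$. We show that there are $4$, $2$ and $4$ of them in types (i), (ii) and (iii).

In type (i), the parameters smoothing the three nodes identify $\Lambda_X$ with the universal deformation space of the stable curve $C_0$. The points with $X_w\cong C_t$ form one orbit of $\mathrm{Aut}(C_0)$, with stabilizer $\mathrm{Aut}(C_t)$, and they tend to the origin with $t$. This gives $8/2=4$ solutions.

In types (ii) and (iii), $X$ is an integral Gorenstein curve of arithmetic genus 2, so its dualizing sheaf is globally generated [Har, §1]. The canonical pencils therefore present the $X_w$ as double covers $y^2=F_w(x)$ of $\mathbb P^1$, where $F_w$ is a binary sextic depending holomorphically on $w$.

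A root of multiplicity $k$ gives a singularity $y^2=x^k$. Hence the roots of $F_0$ have multiplicities $(1,2,3)$ in type (ii) and $(1,1,4)$ in type (iii), and the roots of $F_w$ lie in three clusters of these sizes. Choose the coordinate $x$ so that the first cluster is $\infty$, the second has mean $1$, and the third has mean $0$. The family becomes

$$
y^2=\big((x-1)^2+c\big)(x^3+ax+b)\qquad\text{or}\qquad y^2=(x-1)(x^4+ax^2+bx+c), \tag{2.4}
$$

where $a,b,c$ are holomorphic functions of $w$ vanishing at the origin. A tangent vector killed by $da$, $db$ and $dc$ deforms the singular points trivially, and so is zero. Thus $a,b,c$ are coordinates on $\Lambda_X$.

Now take an ordered partition of the six points (2.2) into sets of the given sizes. There is at most one Möbius transformation sending the first set to $\infty$ and giving the other two the means $1$ and $0$. It determines a point $(a,b,c)$ depending rationally on $t$. Every $w\in\Lambda_X$ with $X_w\cong C_t$ arises in this way. It arises from only one partition, because $|\mathrm{Aut}(C_t)|=2$ means that the six points have no nontrivial symmetry.

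We must therefore count the partitions for which $(a,b,c)\to0$. These are the partitions for which some family $g_t\in PGL_2$ makes the three sets converge to three distinct points. Indeed, any such $g_t$ can be brought to the above normalization by composing with a convergent family in $PGL_2$.

Given such a $g_t$, pick one point from each set, say $r_i,r_j,r_k$ with $i<j<k$. Under $x\mapsto x/r_j$ these three points also have distinct limits, namely $\infty,1,0$. So $g_t$ differs from $x\mapsto x/r_j$ by a convergent family in $PGL_2$. Up to order, the three sets are then

$$
\{r_0,\dots,r_{j-1}\},\qquad\{r_j\},\qquad\{r_{j+1},\dots,r_5\},\qquad\text{with }1\le j\le4.
$$

Conversely, each of these partitions is realized by $x\mapsto x/r_j$. In type (ii) we need $j=2$ or $3$, which gives $2$ solutions. In type (iii) we need $j=1$ or $4$, and the two singletons can be taken in either order, which gives $4$ solutions.

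It remains to add up. There are $R_d$ models of type (i), $(\delta-1)K_d$ of type (ii), and $T_d$ of type (iii). Since $2(\delta-1)=d(d-3)$, Lemma 2.3 yields (1.3).

For a symmetric function $\varphi(d_1,d_2)$, put

$$
\langle\varphi\rangle=\frac12\sum_{d_1+d_2=d}\varphi(d_1,d_2)\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}. \tag{2.5}
$$

By Lemma 2.1, this is the sum of $\varphi$ over all pairs consisting of a reducible curve $Y_1\cup Y_2$ of that lemma and a point of $Y_1\cap Y_2$. Writing $z=d_1d_2$, we get

$$
4R_d=\langle4\delta_{d_1}\delta_{d_2}\rangle=\langle(z-d+1)(z-2d+4)\rangle .
$$

Substitute this and the formulas of Lemma 3.2 into (1.3). The coefficient of $N_d$ is

$$
3(d-1)(d-3)+\frac{12(d-1)(d-3)}{d}=\frac{3(d-1)(d-3)(d+4)}d,
$$

and the function inside the brackets is

$$
(z-d+1)(z-2d+4)+d(d-3)\Big(\frac{3z}{d}-2\Big)+4\Big(\frac{(d-9)z}{d}+4\Big)=z^2-\frac{36z}{d}+20 .
$$

This proves (1.1). ∎

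*Remark 2.6.* Six times (1.2) is

$$
\frac{3(d-1)(d-2)(d-3)}{d}N_d+\Big\langle z^2-6z+\frac{18z}{d}-4\Big\rangle .
$$

Adding $6T_d$ from Lemma 3.2 gives (1.1). So the expression (1.2) of [K-Q-R] equals $N_{2,d}/6-T_d$ for all $d\ge4$. The first values of (1.3) are below, and they agree with the table in [Zi2].

| $d$ | $R_d$ | $K_d$ | $T_d$ | $N_{2,d}$ |
|---|---|---|---|---|
| 4 | 0 | 2304 | 1296 | 14400 |
| 5 | 0 | 435168 | 499680 | 6350400 |
| 6 | 8339760 | 156153600 | 271751040 | 3931128000 |

## 3. Versality and rational plane curves with a cusp or a tacnode

We now prove the two lemmas used above. The notation is that of Section 2.

### 3.1. Versality of the linear system

**Lemma 3.1.** *Let $Y$ be a cuspidal, tacnodal or reducible curve in Lemma 2.1. Then the germ of $\Lambda$ at $Y$ maps isomorphically onto the product of the miniversal deformation spaces of the singular points of $Y$.*

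*Proof.* The miniversal spaces of a node, cusp and tacnode have dimensions $1$, $2$ and $3$. In the three cases $Y$ has $\delta-1$, $\delta-2$ and $\delta+1$ nodes. So the product always has dimension $\delta+1=\dim\Lambda$, and it suffices to show that the differential is injective.

An element of its kernel is a section $\sigma$ of $\mathcal O_Y(d)$ that vanishes on $P$ and lies in the Jacobian ideal $J$ at each singular point. Let $\nu:\tilde Y\to Y$ be the normalization, and let $A$ be the conductor divisor on $\tilde Y$. Since $J$ is contained in the conductor, $\sigma$ gives a section $\tilde\sigma$ of

$$
\nu^*\mathcal O(d)(-A)\cong\omega_{\tilde Y}\otimes\nu^*\mathcal O(3).
$$

This bundle has degree $3e-2$ on a component of degree $e$. The section $\tilde\sigma$ vanishes on $P$, which consists of smooth points of $Y$.

If $Y$ is reducible, then $\tilde\sigma$ has $3d_i-1$ zeros on the $i$-th component, so $\tilde\sigma=0$.

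If $Y$ is cuspidal, parametrize the cusp by $(u^2,u^3)$. Elements of $J=(y,x^2)$ vanish to order at least 3 in $u$, while $A$ has multiplicity 2. So $\tilde\sigma$ also vanishes at the cusp. It has $3d-1$ zeros, and again $\tilde\sigma=0$.

If $Y$ is tacnodal, then $J=(y,x^3)$ at the tacnode. On the branches $y=\pm x^2$, an element of $J$ restricts to $\pm\lambda x^2+O(x^3)$ for some constant $\lambda$. So the values of $\tilde\sigma$ at the two preimages of the tacnode satisfy a nontrivial linear relation depending only on $Y$. This relation defines a hyperplane in $|\mathcal O_{\mathbb P^1}(n)|$. If $\tilde\sigma\ne0$, its divisor is $P$, so $P$ lies in that hyperplane. Such pairs $(Y,P)$ form a family of dimension at most $n+(n-1)<2n$, and do not occur for general $P$. ∎

### 3.2. Rational plane curves with a cusp or a tacnode

**Lemma 3.2.** *In the notation of* (2.5),

$$
K_d=\frac{3(d-1)}{d}N_d+\Big\langle\frac{3d_1d_2}{d}-2\Big\rangle,\qquad
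T_d=\frac{3(d-1)(d-3)}{d}N_d+\Big\langle\frac{(d-9)d_1d_2}{d}+4\Big\rangle .
$$

*Proof.* By (A), the irreducible nodal rational curves in $\Lambda$ form a curve. Let $B$ be the normalization of its closure. Let $\bar S\subset\mathbb P^2\times B$ be the corresponding family of plane curves, $S$ its normalization, and $f:S\to\mathbb P^2$ the natural map. Lemma 2.1 applies to every member of the family. As in the proof of Lemma 2.3, each fibre of $S\to B$ is a connected partial normalization of its image, now of arithmetic genus 0. In particular, the fibre over an irreducible member is $\mathbb P^1$.

Lemma 3.1 describes $B$ near the cuspidal, tacnodal and reducible curves, since the nearby members must be irreducible with $\delta$ nodes. In the following, $\epsilon$ is a coordinate on $B$, and $x,y$ are local coordinates on $\mathbb P^2$ that may depend on $\epsilon$.

- A cuspidal curve gives one point of $B$. Its nodes persist, and the cusp deforms as $y^2=(x-\epsilon)^2(x+2\epsilon)$. There $f=(u^2-2\epsilon,\,u^3-3\epsilon u)$.
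- A tacnodal curve gives one point of $B$. Its nodes persist, and the tacnode deforms as $y^2=(x^2-\epsilon)^2$.
- A curve $Y_1\cup Y_2$ gives one point of $B$ for each point of $Y_1\cap Y_2$. That point deforms as $xy=\epsilon$, and the other nodes persist.

Thus $S$ is a smooth surface, obtained from a $\mathbb P^1$-bundle over $B$ by blowing up $\langle1\rangle$ points in distinct fibres.

Put $h=c_1(f^*\mathcal O(1))$ and $\omega=c_1(\omega_{S/B})$, and let $\xi$ be the pullback to $S$ of the hyperplane class of $\Lambda$. Both $h^2$ and the degree of $B\to\Lambda$ count the members through one more general point. Hence

$$
h^2=N_d,\qquad h\xi=dN_d,\qquad\omega\xi=-2N_d,\qquad\omega^2=-\langle1\rangle. \tag{3.3}
$$

The class $2h+d\omega$ has degree $0$ on a general fibre, so it is numerically a combination of fibre components. It has degrees $\pm(d_1-d_2)$ on the two $(-1)$-curves of a reducible fibre. Its square is therefore $-\langle(d_1-d_2)^2\rangle=\langle4d_1d_2-d^2\rangle$. Expanding with (3.3) gives

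$$
h\omega=\frac{\langle d_1d_2\rangle-N_d}{d}. \tag{3.4}
$$

The derivative of $f$ along the fibres is a section $f'$ of $f^*T_{\mathbb P^2}\otimes\omega_{S/B}$. It vanishes only at the cusps and at the nodes of the fibres of $S$. There it equals $(2u,\,3u^2-3\epsilon)$ and $(x,-y)$ respectively, so all its zeros are simple. Taking the second Chern class, we get $K_d+\langle1\rangle=3h^2+3h\omega+\omega^2$, that is,

$$
K_d=3N_d+3h\omega-2\langle1\rangle. \tag{3.5}
$$

Next let $D\subset S$ be the preimage of the double curve of $\bar S$. Since $\bar S$ has normal crossings at the general points of that curve, $D$ is the conductor divisor. Adjunction on $\mathbb P^2\times B$ gives

$$
D\equiv(d-3)h+\xi-\omega .
$$

Let $\tilde D$ be the normalization of the closure of

$$
\{(p,q)\in S\times_BS:\ p\ne q,\ f(p)=f(q)\}.
$$

Both projections map $\tilde D$ birationally onto $D$. Hence $f'(p)\wedge f'(q)$ is a section of a line bundle of degree $(3h+2\omega)D$ on $\tilde D$. It does not vanish over nodes or triple points, where the branches are transverse.

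Near a tacnode, the branches $y=\pm(x^2-\epsilon)$ meet where $x^2=\epsilon$. So $\tilde D$ has two points over the tacnode, each with coordinate $x$. The section is $\pm4x$, and has a simple zero at each.

Near a cusp, the pairs are $(u,-u)$ with $u^2=3\epsilon$. So $\tilde D$ has one point over the cusp, with coordinate $u$. The section is $(2u,2u^2)\wedge(-2u,2u^2)=8u^3$, and has a triple zero.

Using (3.3), we conclude that

$$
2T_d+3K_d=(3h+2\omega)D=(6d-13)N_d+(2d-9)h\omega+2\langle1\rangle .
$$

Together with (3.5), this gives

$$
T_d=(3d-11)N_d+(d-9)h\omega+4\langle1\rangle. \tag{3.6}
$$

Substituting (3.4) into (3.5) and (3.6) proves the lemma. ∎
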